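\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\stm}[1]{\par\medskip\noindent{\em #1.}\ }
\newcommand{\prf}{\par\smallskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{Ergodicity and Shortest Paths in Glass-Forming Systems with Soft Potentials: The Optimal Number of Flips in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many elementary moves ($T_1$ processes, or flips of the Delaunay triangulation) are needed to connect two configurations of $N$ soft particles on a $d$-dimensional sphere. Only flips produced by a continuous motion of the particles are allowed. Let $W$ be the number of ways to distribute the species over the particles. We prove that (i) in two dimensions the largest distance between configurations is of order $N+\ln W$, and hence linear in $N$ for the 50-50 binary mixture. The earlier bounds, $N^2$ and $N\ln N$, allowed abstract triangulations which no arrangement of particles can realize. (ii) For $d\ge3$ the largest distance is of order $N^{\lceil d/2\rceil}$. (iii) Configurations without large voids or close pairs are connected by $\OO(N+\ln W)$ flips in every dimension. (iv) The orders in (i) and (ii) are optimal for every composition, and that in (iii) is optimal for the 50-50 mixture.
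\end{abstract}

\maketitle

\section{Introduction}

When a glass-forming liquid slows down, one may ask whether its configurations have become far apart, or whether short routes between them exist and are rarely taken. Eckmann and Procaccia \cite{EP} argued that soft potentials always leave short routes open. The mathematical basis of their discussion of ergodicity is a bound from \cite{Eck}. A configuration of the binary mixture is represented by a two-colored triangulation of the sphere, and any two of these exponentially many triangulations are connected by $\OO(N^2)$ flips. In this paper we find the true order of this distance. Three issues have to be dealt with.

1) The species matter. Uncolored triangulations are connected by flips \cite{Wag}, and the number needed is linear: the bound $6N-30$ of \cite{Mori} has been lowered to $5N-23$ \cite{Card}, and a lower bound is given in \cite{Frati}. If all the particles are distinguishable, Sleator, Tarjan and Thurston \cite{STT} showed that the order is $N\ln N$. Their upper bound applies also to the binary mixture, and it is the best one known to us in that case.

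2) A sequence of abstract flips need not describe a motion of particles. In \cite{EP} every two-dimensional triangulation is taken to be a Delaunay triangulation. This fails already for eight points: the tetrahedron with all four faces subdivided is not Delaunay, as Steinitz showed \cite{Stein,GZ}. The bounds just quoted therefore do not bound the number of $T_1$ processes of actual particles. The literature on moving points \cite{AGMR,Rubin} treats prescribed trajectories, for which the worst case in the plane is at least quadratic.

3) The dimension matters. For $d\ge3$ the Delaunay triangulations are still connected by flips (see \cite{EP,Santos}), but they can have of order $N^{k}$ simplices, where throughout
\[
k=\lceil d/2\rceil\ .
\]
The obvious strategy moves the particles one at a time along straight lines. Each particle crosses each Delaunay sphere of the others at most twice, which gives $\OO(N^{k+1})$ flips. This is $N^2$ for $d=2$ and $N^3$ for $d=3$.

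We show that the right answer, for actual motions, is $N^k+\ln W$. The idea is that a small simplex of particles screens whatever is placed near its center. Arbitrarily many particles can thus be transported at the price of a few. As in \cite{EP}, we work on the sphere, we use softness to let particles come arbitrarily close, and we put no bound on the energy along the path.

In Sect.~\ref{VOR} we define the distance and state the theorems. In Sect.~\ref{SCR} we describe the screening and use it to sort particles which have been gathered in one place. Sect.~\ref{GAT}, the main part of the proof, shows how to gather them. The lower bounds are in Sect.~\ref{LOW}, and Sect.~\ref{SUM} is a summary.

\section{Voronoi construction and distances in phase space}
\label{VOR}

\subsection{Delaunay triangulations and flips}

A configuration consists of $N$ distinct points on the unit sphere $S^d\subset\RR^{d+1}$, $d\ge2$. Of these, $N_\nu\ge1$ belong to species $\nu$. Particles of one species are indistinguishable, the number of species is arbitrary, and
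\begin{equation}
W=\frac{N!}{\prod_\nu N_\nu!}\ .
\end{equation}

An {\em empty sphere} is the boundary of an open cap which contains no particle. A configuration is {\em generic} if no $d+2$ particles lie on an empty sphere. Its convex hull is then a simplicial polytope. The boundary of this polytope is the {\bf Delaunay triangulation}, the dual of the Voronoi tessellation, and it is unchanged by small displacements.

We consider continuous motions without collisions which are generic except at finitely many times. At each such time exactly one set of $d+2$ particles lies on an empty sphere, any $d+1$ of them are affinely independent, and one of the two triangulations of their convex hull is replaced by the other. This event is a {\bf flip}. It is the $T_1$ process for $d=2$, and the exchange of two and three tetrahedra for $d=3$.

For generic $X$ and $Y$, let $\rho(X,Y)$ be the smallest number of flips in such a motion from $X$ to $Y$. It is symmetric and satisfies the triangle inequality.

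{\bf The question of the diameter}: how large is $D=\sup_{X,Y}\rho(X,Y)$ at a given composition?

\subsection{The diameter of phase space}

Unless stated otherwise, constants depend only on $d$, and $N$ is larger than such a constant.

\stm{Theorem 1} For every $d\ge2$ there are $c,C>0$ such that, for every composition,
\begin{equation}
c\,(N^{k}+\ln W)\le D\le C\,(N^{k}+\ln W)\ .\label{main}
\end{equation}

For a binary mixture $W\le2^N$, so $D$ is of order $N$ for $d=2$ and of order $N^2$ for $d=3$. We also obtain the answer for the abstract phase space of \cite{EP,Eck}.

\stm{Corollary} Consider all colored simplicial triangulations of $S^2$ with the given composition, up to isomorphism, and link two of them if they differ by a flip. The diameter of this graph is of order $N+\ln W$.

\medskip
The configurations which force $N^2$ flips for $d=3$ are very unlike those of a dense liquid. Call a configuration {\em $\lambda$-uniform} if, for some $r>0$, the geodesic distances between particles are at least $r$ and every point of $S^d$ is within $\lambda r$ of a particle.

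\stm{Theorem 2} For every $d\ge2$, generic $\lambda$-uniform configurations of the same composition satisfy
\begin{equation}
\rho(X,Y)\le C(d,\lambda)\,(N+\ln W)\ .\label{unif}
\end{equation}
For the 50-50 mixture there are generic 2-uniform $X,Y$ with $\rho(X,Y)\ge cN$.

\subsection{Counting flips along a path}

A rigid rotation causes no flip. For the upper bounds we may thus assume that, in both $X$ and $Y$, a particle of species 1 sits at the north pole. It will stay there. We project stereographically to $\RR^d$, call this particle $\infty$, and call the others {\em finite}. An empty sphere is then the zero set of a nonzero function
\begin{equation}
h(x)=a|x|^2+b\cdot x+e\ ,\qquad a\ge0\ ,\label{h}
\end{equation}
which is nonnegative at all finite particles. It passes through $\infty$ when $a=0$. Up to the positive factor $1+|x|^2$, the function $h$ is an affine function on $\RR^{d+1}$ restricted to $S^d$. When we take limits we normalize $(a,b,e)$ to unit length. Open balls in $\RR^d$ are denoted by $B(x,r)$.

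A {\em step} is a motion without collisions, for $0\le t\le1$, in which the coordinates are polynomials in $t$ divided by a common nonvanishing polynomial, all of degree at most 2. Examples are linear motions, and the translation of a group of particles along a circular arc. A set of $d+2$ particles is {\em critical} for a step if it lies on an empty sphere at some time. The {\em cost} of the step is the number of its critical sets. The next lemma lets us ignore degeneracies along the path.

\stm{Lemma 1} If a finite sequence of steps of total cost $w$ leads from a generic $X$ to a generic $Y$, then $\rho(X,Y)\le2(d+2)w$.

\prf Replace the whole path $x(t)\in\RR^{d(N-1)}$ by $x(t)+u$, with a small constant vector $u$. By compactness this creates no collisions and no new critical sets. The new endpoints are joined to the old ones without flips.

Assign the row $(|x|^2,x,1)$ to a finite particle and the row $(1,0,0)$ to $\infty$. A set $I$ of $d+2$ particles lies on a sphere exactly when the determinant $\Delta_I$ of its rows vanishes. This is a nonzero polynomial with integer coefficients, of degree at most $d+2$.

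The configurations in which some $d+1$ rows are dependent have codimension at least 2. Indeed, a minimal dependent set contains a finite particle, and the other members confine it to a sphere of dimension at most $d-2$. Away from these configurations, the gradient of $\Delta_I$ with respect to any finite member of $I$ is nonzero on $\{\Delta_I=0\}$. Two different sets $I,J$ differ in at least one finite particle, so $\{\Delta_I=\Delta_J=0\}$ also has codimension 2 there.

By Sard's theorem, for almost every $u$ each step avoids these exceptional sets, begins and ends off the hypersurfaces $\{\Delta_I=0\}$, and crosses them transversally. Each change of the triangulation is then a flip on a critical set $I$. After clearing denominators, $\Delta_I(x(t)+u)$ is a nonzero polynomial in $t$ of degree at most $2(d+2)$, which bounds the number of flips on $I$ in that step. \done

\section{Screening and sorting}
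\label{SCR}

\subsection{Capsules}

Fix unit vectors $v_0,\dots,v_d$ forming a regular simplex, and put $\eta=1/(4d)$. We define {\em objects} and their {\em territories} recursively. A single particle is an object, and its territory is its position. A {\em capsule} with center $z$ and size $\ell$ is an object with two parts. Its {\em shell} consists of $d+1$ particles
\[
y_i\in B(z+\ell v_i,\eta\ell)\ ,\qquad i=0,\dots,d\ .
\]
Its {\em cargo} is a possibly empty family of objects with disjoint territories contained in $B(z,\eta\ell)$. The territory of the capsule is the closed ball of radius $5d\ell$ about $z$.

At all times the finite particles will be partitioned into objects with disjoint territories. A particle which is itself a member of the partition is {\em free}; initially all finite particles are free. The {\em exposed} particles are $\infty$, the free particles, and the shells of the capsules in the partition. To {\em open} a capsule is to replace it in the partition by its shell particles and its cargo objects. This requires no motion.

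By a small initial displacement, which causes no flip, we make all the coordinates algebraically independent over $\mathbb Q$. From then on we use only {\em moves} of the following kind. Some objects are carried together, in one or several steps, by maps $x\mapsto\mu(t)x+\beta(t)$ with $\mu(t)>0$. The other objects rest, the territories stay disjoint, and the final values of $\mu$ and $\beta$ are rational.

After each move the coordinates are again algebraically independent, so the configuration is generic. All our geometric requirements will be open conditions. We can therefore always meet the rationality requirement by an arbitrarily small adjustment, and we do not mention it again.

\stm{Lemma 2} In any step of a move, each critical set consists of exposed particles, at least one of which is moving.

\prf By algebraic independence, $\Delta_I\ne0$ if all particles of $I$ rest. The same holds if $I$ lies within one capsule, because the maps we use send spheres to spheres. It remains to show that an empty sphere through a cargo particle $x$ stays in the territory of its capsule.

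Write $h(y)=a|y-x|^2-g\cdot(y-x)$. The simplex has inradius $1/d$, so $g\cdot v_i\ge|g|/d$ for some $i$. Hence
\[
g\cdot(y_i-x)\ge\frac{\ell|g|}{2d}\ ,\qquad |y_i-x|^2\le2\ell^2\ .
\]
Now $h(y_i)\ge0$ gives $|g|\le4d\ell a$. Thus $a>0$, and the diameter $|g|/a$ of the sphere is at most $4d\ell$. \done

\stm{Lemma 3} Let an open convex set $\Omega$ contain the territories of $m$ objects and meet no other territory. Prescribe a translated and rescaled copy of each object, such that the copies have disjoint territories in $\Omega$. Then $3m$ steps inside $\Omega$ bring the objects arbitrarily close to these copies.

\prf Since $d\ge2$, we can perturb the target centers so that the segment from each center to its target contains no other center or target. Shrink the objects about their centers until they are small enough. Translate them one by one along these segments, and then expand them. \done

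Thus a bounded number of objects in $\Omega$ can be {\em repacked} in $\OO(1)$ steps. We can open capsules, enclose chosen objects in a new shell made of any $d+1$ free particles, and place the result in any prescribed ball in $\Omega$.

\subsection{Stacks and bundles}

We need two ways of storing particles. The first keeps them in order, and the second allows two stores to be merged quickly.

A {\em chain} is a capsule whose cargo is either empty or a single chain. A {\em stack} consists of at most one chain and at most $d$ free particles. It stores a list, whose first $d+1$ entries form the innermost shell, and so on outwards. To {\em push} a particle we add it to the free ones; if there are now $d+1$ of them, we make them a new outer shell. To {\em pop} we remove the last entry, first opening the chain if no particle is free. Both operations take $\OO(1)$ steps.

An {\em elementary parcel} is a capsule whose cargo is $d+1$ single particles, called spares. General parcels are built by {\em joining} two parcels $A$ and $A'$, as follows. Open both, and close them again without their spares. Use the spares of $A$ as a new shell. Its cargo consists of the two reclosed capsules and of the spares of $A'$, which become the spares of the new parcel $(A,A')$. Conversely, we {\em split} $(A,A')$ by opening it and its two inner capsules, and reclosing each of these with $d+1$ of the freed particles as spares. Both operations involve boundedly many objects and take $\OO(1)$ steps.

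A {\em bundle} consists of at most one parcel and at most $2d+1$ free particles. Two bundles in $\Omega$ can be merged into one in $\OO(1)$ steps. If there are at least $2d+2$ free particles, we make an elementary parcel out of $2d+2$ of them. Then we join the parcels present, of which there are at most three.

\subsection{Sorting the species}

Call a configuration {\em gathered} if its finite particles form one stack or one bundle. The next lemma adapts two ideas used for abstract flips by Sleator, Tarjan and Thurston, namely tree rotations \cite{STT88} and sorting \cite{STT}.

\stm{Lemma 4} Two gathered configurations with the same composition, and the same species at $\infty$, are at distance $\OO(N+\ln W)$.

\prf We work in $\Omega=\RR^d$, always with a bounded number of objects. By Lemma 2 each step then costs $\OO(1)$, and by Lemma 1 it suffices to count operations.

First we turn a bundle into a stack. Push its free particles. Its parcel is a binary tree with elementary parcels as leaves. If the tree is a leaf, we open it and push its particles. If it is $(A,A')$ with $A$ a leaf, we split it and push the particles of $A$. If it is $((A,A'),A'')$, two splits and two joins turn it into $(A,(A',A''))$. The last operation reduces by one the number of internal nodes off the rightmost branch. The other two remove a leaf and do not increase that number. So $\OO(N)$ operations suffice.

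Next we sort the stack. Give species $\nu$ a binary word of length $l_\nu=\lceil\log_2(N/N_\nu)\rceil$, such that no word is a prefix of another. This is Shannon's code \cite{Sha}, which exists because $\sum_\nu2^{-l_\nu}\le1$. We keep the stack divided into blocks, each containing all the particles whose words begin with a given prefix. Initially there is one block, with the empty prefix.

If the prefix of the top block is a complete word, we transfer the block to an output stack. Otherwise we distribute it on two auxiliary stacks according to the next digit. We then push back first the particles with digit 1 and then those with digit 0, as two new blocks. Empty blocks are discarded. In the end the output stack lists the species in the lexicographic order of their words. A particle of species $\nu$ has been transferred $2l_\nu+1$ times. Since $N!\ge(N/\mathrm e)^N$ and $N_\nu!\le N_\nu^{N_\nu}$,
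\begin{equation}
\sum_\nu N_\nu\ln(N/N_\nu)\le N+\ln W\ ,
\end{equation}
and so there are $\OO(N+\ln W)$ transfers.

The two configurations have now become stacks $Z$ and $Z'$ with the same list of species. They may differ in the shapes of their shells. We reverse $Z$ by transferring it to another stack, placed away from the territories of $Z'$. From this supply we build a copy of $Z'$ from the inside out. In each round we pop $d+1$ particles and put them near the positions of the next shell of $Z'$; in a last round we place the free particles. The part already built is a single capsule, so by Lemma 3 a round takes $\OO(1)$ steps and can be made as accurate as we wish. After $\OO(N)$ steps we are close enough to the generic configuration $Z'$ to reach it without flips. \done

\section{Gathering the particles}
\label{GAT}

By Lemmas 1 and 4, the upper bound in (\ref{main}) follows if every configuration can be gathered at cost $\OO(N^k)$. Likewise (\ref{unif}) follows if uniform configurations can be gathered at cost $C(d,\lambda)N$.

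\subsection{Merging along corridors}

Call the initial positions of the particles {\em sites}. Let $P$ be a set of sites which includes $\infty$. Let $\gamma$ be a path in $\RR^d$ which joins two finite sites of $P$, meets no other site of $P$, and consists of at most three segments or circular arcs. A site $s\in P$ is {\em adjacent} to $\gamma$ if some sphere which is empty with respect to $P$ passes through $s$ and through a point of $\gamma$. We call $\gamma$ a {\em $K$-corridor} of $P$ if at most $K$ sites are adjacent to it.

\stm{Lemma 5} Let $P_N$ be the set of all sites. Suppose that for $n=N,\dots,3$ the set $P_n$ has a $K$-corridor $\gamma_n$ from $p_n$ to $q_n$, and that $P_{n-1}=P_n\setminus\{p_n\}$. Then the configuration can be gathered at cost $C(d,K)N$.

\prf Fix a small $\varepsilon>0$. At stage $n$ each finite site of $P_n$ holds a nonempty bundle in its $\varepsilon$-ball. At the start this bundle is one particle. Drop the index $n$ from $p_n,q_n,\gamma_n$. We repack the bundle of $q$ into a closed ball in $B(q,\varepsilon)$ which misses $\gamma$. We repack the bundle of $p$ into a sufficiently small ball about $p$, translate it along $\gamma$, and merge the two bundles in $B(q,\varepsilon)$. This takes $\OO(1)$ steps, all within distance $\varepsilon$ of $\gamma$. For small $\varepsilon$ no other bundle is in the way.

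Let $s\ne p,q$ be a finite site of $P_n$ which is not adjacent to $\gamma$. We claim that for small $\varepsilon$ no critical set of this stage contains a particle of the bundle at $s$. Suppose this fails for a sequence $\varepsilon\to0$. Each critical set contains a moving particle, by Lemma 2. A limit of the corresponding functions (\ref{h}) therefore vanishes at $s$ and at a point of $\gamma$. This limit $h$ is nonnegative at the finite sites of $P_n\setminus\{p,q\}$.

Take the least $t\ge0$ for which $h+t|x-s|^2$ is nonnegative also at $p$ and $q$. This function defines an empty sphere of $P_n$ through $s$. If $t=0$ the sphere meets $\gamma$ by construction, and if $t>0$ it passes through $p$ or $q$. In both cases $s$ is adjacent to $\gamma$, a contradiction.

There are finitely many pairs $(n,s)$, so one $\varepsilon$ serves for all. At each stage the critical sets are then drawn from $\infty$ and the exposed particles of at most $K+2$ bundles. Their number is at most $C(d,K)$. \done

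\subsection{Two dimensions}

It is not enough to move a site of low degree to one of its neighbors, since the path may cut many Delaunay circles belonging to other sites. We find a corridor by a pigeonhole argument, in the spirit of the construction of spanning trees with few crossings \cite{CW}.

We use the following form of the separator theorem of Lipton and Tarjan \cite{LT}. For every $\delta>0$ there is a $K_\delta$ such that, from any planar graph with $m$ nodes, one can delete at most $\delta m$ nodes so that each remaining component has at most $K_\delta$ nodes.

\stm{Lemma 6} For $d=2$ there is an absolute constant $K$ such that every set $P$ of $n\ge3$ sites, including $\infty$, has a $K$-corridor.

\prf If $n$ is bounded, any segment between two finite sites will do, since no three sites are collinear. So let $n$ be large. Each of the $2n-4$ Delaunay triangles $F$ of $P$ has a function $h_F$ of the form (\ref{h}) and a closed disk $D_F=\{h_F\le0\}$. The disk is a half-plane if $\infty$ is a vertex of $F$. In either case it is convex and contains no sites other than vertices of $F$.

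Apply the separator theorem to the dual graph of the triangulation. We obtain a set $R$ of $m\le2\delta n$ triangles whose deletion leaves components of size at most $K_\delta$. Let $U$ be the complement in $\RR^2$ of the disks $D_F$, $F\in R$. It is open and contains at least $n-3m-1$ sites.

{\em A path $\gamma$ in $U$ has at most $3K_\delta$ adjacent sites.} For any point $z$, the triangles with $z\in D_F$ form a nonempty connected set in the dual graph. Indeed, they correspond to the vertices of the polar polytope which lie in a closed half-space. The disks are closed and $\gamma$ is connected, so the triangles whose disks meet $\gamma$ also form a connected set. This set avoids $R$, and hence has at most $K_\delta$ members.

Now let $h$ define an empty sphere through a site $s$ and a point $z\in\gamma$. An affine function which is nonnegative on a polytope is a nonnegative combination of the facet functions, so $h=\sum_Fc_Fh_F$ with $c_F\ge0$. Every $F$ with $c_F>0$ has $s$ as a vertex, and at least one of them has $h_F(z)\le0$. Thus $s$ is a vertex of one of the at most $K_\delta$ triangles just found.

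{\em Two sites are joined in $U$ by three segments.} Call a point of $\partial U$ a corner if it lies on the boundaries of two disks of $R$. There are at most $6m$ corners (compare \cite{KLPS}). To see this, lift a corner to $S^2$. It lies on an edge of the polyhedron defined by $h_F\ge0$, $F\in R$. This polyhedron has at most $3m$ edges, and each meets $S^2$ at most twice.

We use the standard vertical decomposition of $U$. From every corner, and from every leftmost or rightmost point of a disk that lies on $\partial U$, draw vertical segments up and down for as long as they stay in $U$. Choose the vertical direction so that no site of $U$ lies on these segments, no two sites are vertically aligned, and no boundary line is vertical. There are $\OO(m)$ segments and boundary arcs, so by Euler's formula they cut $U$ into at most $C_1(m+1)$ cells. Each cell has the form
\[
\{(x,y):\ x_-<x<x_+\ ,\ \ g_-(x)<y<g_+(x)\}\ .
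\]
Here $g_-$ is $-\infty$ or a piece of the upper boundary of one disk, and hence is concave. Likewise $g_+$ is $+\infty$ or convex.

Fix $\delta$ so small that $n-3m-1>C_1(m+1)$ for large $n$. Then some cell contains two sites $p$ and $q$. Over the interval between their abscissas, a straight line separates the concave $g_-$ strictly from the convex $g_+$. After a small shift it contains no site. Go vertically from $p$ to this line, follow it, and go vertically to $q$. This path lies in $U$ and is a $3K_\delta$-corridor. \done

Applying Lemma 6 repeatedly provides the corridors needed in Lemma 5. This proves the upper bound in Theorem 1 for $d=2$.

For the upper bound in the Corollary, fix any Delaunay triangulation with $N$ nodes. Ignoring colors, every abstract triangulation can be flipped into it in at most $5N-23$ flips \cite{Card}. Any two colorings of it with the given composition are then connected by Theorem 1.

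\subsection{Uniform configurations}

Here distances are geodesic distances on $S^d$. Our small initial displacement at most doubles $\lambda$, and we keep the same letter for the new value.

Order the sites by the farthest-point rule \cite{Gon}: $p_1=\infty$, and $p_n$ is a site at the largest distance $r_n$ from $P_{n-1}=\{p_1,\dots,p_{n-1}\}$. The $r_n$ are nonincreasing and at least $r$. Hence the sites of $P_n$ are at least $r_n$ apart. Also, every point of $S^d$ is within
\[
R_n=(1+\lambda)r_n
\]
of $P_{n-1}$.

For $n\ge3$ there is a finite site $q_n\in P_{n-1}$ within $4R_n$ of $p_n$. This is clear if a nearest site to $p_n$ in $P_{n-1}$ is finite, or if $2R_n\ge\pi$. Otherwise take a point at distance $2R_n$ from the pole, and let $q_n$ be the site of $P_{n-1}$ nearest to that point.

Let $\gamma_n$ be the shortest geodesic from $p_n$ to $q_n$. By algebraic independence no three sites lie on a great circle. So $\gamma_n$ meets no other site, and it projects to a circular arc in $\RR^d$. Empty caps of $P_n$ have radius at most $R_n$, and therefore all sites adjacent to $\gamma_n$ lie within $6R_n$ of $p_n$. By comparison of volumes there are at most $C(1+\lambda)^d$ of them. Lemma 5 now proves (\ref{unif}).

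\subsection{Three and more dimensions}

For a general configuration with $d\ge3$, moving a single particle may already cost of order $N^k$, which is all we can afford for the entire process. It is known that a few added points can greatly reduce the size of a Delaunay triangulation \cite{CEG,BEG}. We borrow such points from the configuration itself and use them as temporary screens.

\stm{Lemma 7} For $d\ge3$, every configuration can be gathered at cost $\OO(N^k)$.

\prf For $B=B(x,r)$ write $jB=B(x,jr)$. A {\em tent} for $B$ is a set of $\tau$ free particles in $3B$ which meets every ball of radius $r/4$ contained in $3B$. Placing particles near the points of a fixed fine net, suitably scaled, gives a tent with $\tau=\tau(d)$. While the tent stands, an empty sphere which meets $2B$ has radius less than $r/4$. Otherwise the region $\{h<0\}$ would contain a ball of radius $r/4$ lying in $3B$. Such a sphere therefore lies in $3B$.

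We collect the particles on one stack, the {\em carrier}, kept in a small ball which contains no other particle. Finite particles which belong neither to the carrier nor to a tent are {\em loose}. In an {\em errand} the carrier shrinks and travels along a segment which avoids the other particles. It may then push a particle found near its destination, or pop one and leave it there. By Lemma 3, applied in a small ball, an errand takes $\OO(1)$ steps.

Consider an errand inside $2B$ while the tent for $B$ stands. Let $Q$ be the set of particles in $3B$ which take no part in it. By Lemma 2, a critical set consists of some of the $\OO(1)$ exposed particles taking part, together with a subset of $Q$ which lies on an empty sphere. That subset spans a face of the convex hull of $Q$ in $\RR^{d+1}$. By the Upper Bound Theorem \cite{McM}, a polytope with $n$ vertices in $\RR^{d+1}$ has $\OO(n^k)$ faces. Hence
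\begin{equation}
\text{cost of the errand}\le C(1+|Q|)^k\ .\label{errand}
\end{equation}
Without a tent, the same argument gives $\OO(N^k)$.

Let $C_0$ be such that every ball is covered by $C_0$ balls of one sixth its radius, with centers in it. Fix an integer $L\ge\tau$ with $C_0(L+1)\le L^{3/2}$, and put $n_j=N/L^j$.

We define a procedure, {\em clearing $B$ at level $j$}. It starts with the tent for $B$ standing, the carrier in $2B$, and at most $n_j$ loose particles in $3B$. It works inside $2B$ and creates no loose particles. It ends with no loose particle in $B$, and with the same tents standing as at the start.

First pick up $L$ loose particles from $B$, or all of them if there are fewer. If none is left in $B$, stop. Otherwise $n_{j+1}>1$, and the carrier holds enough particles for a tent. Fix a cover of $B$ by $C_0$ balls of radius $r/6$ with centers in $B$. As long as some ball $b_0$ of this cover contains a loose particle, do the following.

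(a) Construct balls $b_0,b_1,\dots$, stopping at the first $b_i$ for which $3b_i$ contains at most $n_{j+1}$ loose particles. If $3b_i$ contains more, cover it by $C_0$ balls of half the radius of $b_i$, with centers in $3b_i$. Let $b_{i+1}$ be one of them which contains more than $n_{j+1}/C_0$ loose particles.

(b) Put up a tent for the last ball $b_i$, bring the carrier into $2b_i$, clear $b_i$ at level $j+1$, and pick up this tent again.

The construction in (a) stops, because the radii tend to zero and $n_{j+1}>1$. All the balls $3b_i$ lie within distance $3(r/6)(1+\frac12+\frac14+\cdots)=r$ of the center of $b_0$, and hence inside $2B$. The recursion is finite, since only levels $j\le\log_LN$ occur.

We count the executions of (b) in one clearing. Those with $i=0$ empty a ball of the cover, so there are at most $C_0$ of them. Each of the others removes more than $n_{j+1}/C_0$ of the at most $n_j$ loose particles in $3B$, so there are at most $C_0L$ of them. The total is at most $L^{3/2}$. In particular, a clearing makes $\OO(1)$ errands of its own, and for these $|Q|\le n_j+(j+2)\tau$.

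To start, choose a ball $B$ containing all finite particles, pick up $\tau$ of them, and put up a tent for $B$. Clear $B$ at level 0, and finally pick up the tent. All finite particles are then on the carrier. The initial and final errands cost $\OO(N^k)$. There are at most $L^{3j/2}$ clearings at level $j$, so by (\ref{errand}) the remaining cost is at most
\begin{align*}
&C\sum_{0\le j\le\log_LN}L^{3j/2}\bigl(NL^{-j}+\ln N\bigr)^k\\
&\qquad\le C'N^k\sum_{j\ge0}L^{(3/2-k)j}+C'N^{3/2}(\ln N)^k\ .
\end{align*}
This is $\OO(N^k)$, because $k\ge2$. \done

The upper bound in Theorem 1 is now proved for all $d$.

\section{Nonexistence of shorter paths}
\label{LOW}

The arguments of this section use only the combinatorics of flips. They hold even if abstract triangulations are allowed along the way, so they also give the lower bound in the Corollary.

Choose $N$ points on $S^d$ successively, each as far as possible from the previous ones. The result is 1-uniform, and a small displacement gives a generic 2-uniform configuration $X_0$, with $r$ of order $N^{-1/d}$. Its Delaunay links have length at most $4r$. Its triangulation $\mathcal T_0$ therefore has bounded degrees and $\OO(N)$ simplices.

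\subsection{Three and more dimensions}

The cyclic polytope with $N$ vertices in $\RR^{d+1}$ is simplicial, has at least $cN^k$ facets, and can be inscribed in $S^d$ \cite{GZ}. A flip changes the number of facets by at most $d$. So at least $c'N^k$ flips separate this configuration from $X_0$. Since $\ln W\le N\ln N\le N^k$, this proves the lower bound in (\ref{main}) for $d\ge3$.

\subsection{Two dimensions}

Put two particles at the poles and $N-2$ equally spaced on the equator. This configuration is generic and has a node of degree $N-2$. A flip changes each degree by at most one, so comparison with $X_0$ gives $D\ge N/2$ for large $N$.

The term $\ln W$ comes from the encoding method of \cite{STT}. We include the short argument in the form we need.

\stm{Lemma 8} At most $4^{2N+2m}$ colored triangulations can be reached from a given one by at most $m$ flips.

\prf View a triangulation as a set of triangles glued along their sides. Within this proof we allow loops and double links, so that flips on disjoint pairs of triangles commute. A sequence of at most $m$ flips involves at most $2N-4+2m$ triangles, counting each newly created one separately. Mark each with one of four symbols, giving the side across which it is flipped or stating that it survives.

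If two current triangles are both marked on a common side, they are removed by the same flip. Earlier flips involve neither of them, so this flip can be performed first without changing the outcome. Such a pair exists as long as any flip remains. We can therefore recover the outcome as follows. Read the marks of the initial triangles, flip the first such pair according to a fixed rule, read the marks of the two new triangles, and repeat. The outcome is determined by a word of length $2N+2m$ in four symbols, padded if necessary. \done

The triangulation $\mathcal T_0$ has at most $4(3N-6)$ automorphisms. It thus has at least $W/(12N)$ nonisomorphic colorings of the given composition, and all of them are realized on the positions of $X_0$. Lemma 8 gives $4^{2N+2D}\ge W/(12N)$, whence $D\ge\frac13\ln W-2N$. Together with $D\ge N/2$, this completes the proofs of Theorem 1 and of the Corollary.

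\subsection{Mixing the binary liquid}

It remains to prove the last statement of Theorem 2. We color $X_0$ in two ways, and count the links which join different species.

In the first coloring, the $\lfloor N/2\rfloor$ highest particles belong to species 1. All mixed links then have their ends in a horizontal band of height $8r$. Such a band contains $o(N)$ particles, so there are $o(N)$ mixed links.

In a uniformly random coloring of the same composition, each link is mixed with probability at least $1/2$. There are at least $N$ links, so some coloring has at least $N/2$ mixed links. A flip changes only $\OO(1)$ links. These two 2-uniform configurations are therefore at distance at least $cN$.

\section{Summary and Conclusions}
\label{SUM}

The diameter of the phase space of soft particles on $S^d$, measured in flips along actual motions, is of order $N^{\lceil d/2\rceil}+\ln W$. The first term is the size of the largest Delaunay triangulation, and the second is the entropy of mixing. For the two-dimensional 50-50 mixture this replaces the quadratic bound of \cite{EP,Eck}, and the $N\ln N$ bound which follows from \cite{STT}, by an optimal linear one. Since the number of its triangulations is exponential in $N$ \cite{Tutte,Eck}, the diameter is proportional to the logarithm of the number of states. A bounded number of flips per particle also suffices between uniform configurations of this mixture in any dimension.

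These results concern the lengths of paths. Our paths bring particles very close together and have finite but very high energy, so they give no estimate of relaxation times and do not bear on the Kauzmann or Vogel-Fulcher temperatures. We leave open whether a linear number of flips still suffices when the energy per particle must stay bounded along the way.

\end{document}
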